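\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\CP}{\mathscr{P}}
\newcommand{\te}{\widetilde{e}}
\newcommand{\tf}{\widetilde{f}}
\DeclareMathOperator{\cha}{char}
\DeclareMathOperator{\SYT}{SYT}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\Des}{Des}

\title[The projective coinvariant algebra by leading coefficients]
{The projective coinvariant algebra and its Young invariants\\ by induction on leading coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

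\begin{document}

\begin{abstract}\noindent
This paper gives a short, self-contained proof of Szendr\H{o}i's theorem that the projective coinvariant algebra is a flat degeneration of the classical coinvariant algebra and of the regular representation of $S_n$. Flatness comes from an induction on $n$ whose only operation is taking the leading coefficient of a polynomial in one variable. It needs no Cohen--Macaulay theory, monomial order or permutation statistics. Applied to Young invariants, the same induction yields their identification with Segre coordinate rings, their descent bases and their Hilbert series. The bigraded Frobenius character then follows from the Robinson--Schensted--Knuth correspondence.
\end{abstract}
\maketitle

\section{Introduction}

Let $n$ be a positive integer, and let $e_1,\ldots,e_n$ be the elementary symmetric polynomials in $\xi_1,\ldots,\xi_n$. The {\em coinvariant algebra} of the symmetric group $S_n$ is
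\[R_n=\C[\xi_1,\ldots,\xi_n]/\langle e_1,\ldots,e_n\rangle.\]
It has a projective counterpart, found in~\cite{BO,ORS,AS}. The polynomial ring is replaced by the Segre coordinate ring of $(\P^1)^n$, and the $e_l$ by $n+1$ linear forms:
\begin{equation}\label{eq:Tn}
T_n=\C[x_I\colon I\subseteq[n]]/\langle x_Ix_J-x_{I\cap J}x_{I\cup J}\rangle,
\qquad \te_l=\sum_{|I|=l}x_I\quad(0\le l\le n).
\end{equation}
Here $[n]=\{1,\ldots,n\}$, and $x_I$ has bidegree $(1,|I|)$. The quotient $P_n=T_n/\langle\te_0,\ldots,\te_n\rangle$ is the {\em projective coinvariant algebra}. Szendr\H{o}i~\cite{Sz} proved the following results about it, the first being his main theorem. All three are reproved here in full.

\begin{enumerate}
\item[(a)] (Theorem~\ref{thm:main}; \cite[Thm.~3.2]{Sz}) There is a flat, equivariant family of algebras over the plane with fibre $P_n$ at the origin, $R_n$ elsewhere on the two axes, and the regular representation of $S_n$ off the axes.
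\item[(b)] (Theorem~\ref{thm:young}; \cite[Thms.~4.3 and 4.10]{Sz}) The invariants of a Young subgroup $S_\alpha$ in $T_n$ form the Segre coordinate ring of $\P^{\alpha_1}\times\ldots\times\P^{\alpha_k}$. Taking invariants in~(a) gives a flat degeneration of $R_n^{S_\alpha}$, whose central fibre counts words by descents and major index.
\item[(c)] (Theorem~\ref{thm:char}; \cite[Thm.~3.4]{Sz}, see also~\cite[Prop.~3.14]{RSW}) The bigraded Frobenius character of $P_n$ counts standard Young tableaux by descents and major index.
\end{enumerate}

The difficulty in~(a) is to show that the dimension of the fibre does not jump at the origin. This comes down to the freeness of $T_n$ over $\C[\te_0,\ldots,\te_n]$, which~\cite{Sz} quotes from~\cite[Prop.~2.7]{AS} as a statement about regular sequences. I know of two earlier routes to it. In~\cite[Sect.~4]{ORS} and~\cite[Sect.~3]{RSW}, the $\te_l$ are shown to be a system of parameters, and then the Cohen--Macaulay property of Segre rings is invoked. Alternatively, one can homogenise the straightening algorithm of Allen~\cite{Al} and Adin--Brenti--Roichman~\cite[Sect.~3]{ABR} for the descent basis of Garsia and Stanton~\cite{Ga,GS}; compare the Gr\"obner basis in~\cite{BO}. That route requires a candidate basis, an encoding of monomials by permutations and partitions, a special order on monomials, and an analysis of leading terms of products.

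The proof given here uses none of these ingredients. It rests on a chain of monomial ideals
\[T_n=L_1\supset L_2\supset\ldots\supset L_{n+1}=\te_0T_n\]
whose $n$ successive quotients are the corresponding ideals of $T_{n-1}$. Freeness of rank $n\cdot(n-1)!$ then follows by induction, for all the ideals at once. The whole proof of~(a) consists of Lemmas~\ref{lem:segre} and~\ref{lem:lift}, both standard, and Section~\ref{sec:main}. Enlarging a statement to a family of ideals so that an induction closes up is an idea familiar from Hochster--Eagon~\cite{HE}. The chain also resembles the shellings used in~\cite{Ga}, since its steps correspond to facets of the hypercube. I have not found this particular induction in the literature.

Two further results come at little cost.
\begin{enumerate}
\item[(d)] (Proposition~\ref{prop:basis}) Following generators through the induction gives the descent basis of~\cite[Thm.~5.2]{ORS} without straightening. This replaces the Ehrhart theory, MacMahon's identity and the dimension comparison used in~\cite{Sz} for~(b).
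\item[(e)] (Proposition~\ref{prop:diag}) The natural map from $P_n$ to the diagonal coinvariant algebra is trivial by~\cite[Prop.~3.6]{Sz}, where the lack of an easy explanation is noted. A one-line identity provides one.
\end{enumerate}

\section{Preliminaries}

\subsection{Conventions}
All algebras are commutative $\C$-algebras. For a bigraded space $V$, write $V_r$ for its part of first degree $r$, and $\dim_{t,q}V=\sum_{r,d}(\dim V_{r,d})t^rq^d$. A bigrading is the same as an action of $(\C^*)^2$, with $(t_0,t_1)$ acting on $V_{r,d}$ by $t_0^rt_1^d$. The fibre of a $\C[s_0,s_1]$-algebra $\mathcal A$ over a point $(c_0,c_1)\in\C^2$ is $\mathcal A/\langle s_0-c_0,s_1-c_1\rangle$. Put
\[\Lambda_n=\C[z_0,\ldots,z_n],\qquad \deg z_l=(1,l).\]
We regard $T_n$ as a $\Lambda_n$-algebra by $z_l\mapsto\te_l$. For $\Lambda_n$-modules, ``graded'' refers to the first degree.

\subsection{Segre coordinate rings}
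Let $\alpha=(\alpha_1,\ldots,\alpha_k)$ be a composition of $n$. For the sake of induction, we allow zero parts, and also $n=0$. Take a variable $y_\beta$ of bidegree $(1,|\beta|)$ for each integer vector $\beta$ with $0\le\beta_i\le\alpha_i$, where $|\beta|=\sum_i\beta_i$. Define
\[T_\alpha=\C[y_\beta]/\langle y_\beta y_\gamma-y_{\min(\beta,\gamma)}y_{\max(\beta,\gamma)}\rangle,\qquad
\tf_l=\sum_{|\beta|=l}y_\beta,\qquad P_\alpha=T_\alpha/\langle\tf_0,\ldots,\tf_n\rangle,\]
with minimum and maximum taken entrywise. The relations say exactly that $y_\beta y_\gamma$ depends only on the unordered pairs $\{\beta_i,\gamma_i\}$, which is how they are stated in~\cite{Sz}. The case $\alpha=(1^n)$ is~\eqref{eq:Tn}.

\begin{lemma}\label{lem:segre}
The map $y_\beta\mapsto z_{\beta_1}\otimes\ldots\otimes z_{\beta_k}$ defines an isomorphism
\[T_\alpha\cong\bigoplus_{r\ge0}(\Lambda_{\alpha_1})_r\otimes\ldots\otimes(\Lambda_{\alpha_k})_r.\]
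In particular, $x_I\mapsto\zeta\prod_{i\in I}\xi_i$ identifies $T_n$ with the subalgebra of $\C[\zeta,\xi_1,\ldots,\xi_n]$ spanned by
\begin{equation}\label{eq:mon}
\zeta^r\xi_1^{m_1}\cdots\xi_n^{m_n},\qquad 0\le m_1,\ldots,m_n\le r.
\end{equation}
\end{lemma}
\begin{proof}
The map respects the relations. Write a product of $r$ variables $y_\beta$ as a $k\times r$ array with columns $\beta$. Its image is the tensor product of monomials which records the entries of each row up to order, and every such tensor product occurs. The relations allow any two entries of a row to be exchanged, so products with the same image are equal in $T_\alpha$. This proves the first statement. For the second, identify $\bigotimes_i z_0^{r-m_i}z_1^{m_i}$ with~\eqref{eq:mon}.
\end{proof}

We use this model of $T_n$ from now on. Thus $\te_0=\zeta$, $\te_l=\zeta e_l$, and $T_0=\C[\zeta]$.

\subsection{Lifting bases}

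\begin{lemma}\label{lem:lift}
Let $L$ be a non-negatively graded $\Lambda_n$-module on which $z_0$ acts injectively. Suppose given a finite chain of graded submodules $L\supseteq\ldots\supseteq z_0L$, and a homogeneous $\C[z_1,\ldots,z_n]$-basis of each successive quotient. Then homogeneous lifts of all these elements form a $\Lambda_n$-basis of $L$.
\end{lemma}
\begin{proof}
The lifts give a basis of $L/z_0L$ over $\C[z_1,\ldots,z_n]$. So over this ring they freely generate a graded module $C$ with $L=C\oplus z_0L$. Iterating gives $L=C\oplus z_0C\oplus\ldots\oplus z_0^{m-1}C\oplus z_0^mL$, and the last summand vanishes in degrees below $m$. Hence $L=\bigoplus_{m\geq 0} z_0^mC\cong\C[z_0]\otimes C$.
\end{proof}

\section{Deformations of the projective coinvariant algebra}\label{sec:main}

\subsection{The basic induction}
For $1\le j\le n+1$, let $L_{n,j}$ be the ideal of $T_n$ spanned by the monomials~\eqref{eq:mon} with $m_1,\ldots,m_{j-1}<r$. In particular $L_{n,1}=T_n$.

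\begin{proposition}\label{prop:free}
Every $L_{n,j}$ is a graded free $\Lambda_n$-module of rank $n!$.
\end{proposition}
\begin{proof}
For $n=0$ we have $L_{0,1}=\C[\zeta]\cong\Lambda_0$. Let $n\ge1$, and write $L_j=L_{n,j}$. For $i\in[n]$, define
\[\rho_i\colon T_n\to T_{n-1},\qquad \zeta^rf(\xi)\mapsto\zeta^r\cdot(\text{coefficient of $\xi_i^r$ in $f$}),\]
renumbering the remaining variables in order. Since $f$ has degree at most $r$ in $\xi_i$, this is a homomorphism of graded algebras. It sends $\te_0$ to $0$, and $\te_l$ to $\te_{l-1}$ for $l\ge1$.

The monomials of $L_i$ with $m_i<r$ span $L_{i+1}$, and $\rho_i$ kills them. Those with $m_i=r$ are mapped bijectively to the monomials of $L_{n-1,i}$. Therefore $\rho_i$ induces an isomorphism
\[L_i/L_{i+1}\cong L_{n-1,i},\]
and by induction $L_i/L_{i+1}$ is graded free of rank $(n-1)!$ over $\C[z_1,\ldots,z_n]$. So is its shifted copy $\zeta L_i/\zeta L_{i+1}$. Now apply Lemma~\ref{lem:lift} to the chain
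\[L_j\supset L_{j+1}\supset\ldots\supset L_{n+1}=\zeta L_1\supset\zeta L_2\supset\ldots\supset\zeta L_j,\]
which has $n$ steps.
\end{proof}

\begin{example}
For $n=2$, the ideals are $L_1=T_2$, $L_2=\langle\zeta,\zeta\xi_2\rangle$ and $L_3=\langle\zeta\rangle$. The two quotients are generated by $1$ and $\zeta\xi_2$. So $L_1$ has $\Lambda_2$-basis $\{1,\zeta\xi_2\}$, and $L_2$ has $\Lambda_2$-basis $\{\zeta\xi_2,\zeta\}$.
\end{example}

\subsection{The flat family}
The family introduced in~\cite{Sz} is
\[\CP_n=T_n[s_0,s_1]/\langle\te_0-s_0,\ \te_1,\ldots,\te_{n-1},\ \te_n-s_1\rangle,\]
where $s_0,s_1$ are $S_n$-invariant, of bidegrees $(1,0)$ and $(1,n)$. The stabilisers in $(\C^*)^2$ of nonzero points $(c_0,0)$ and $(0,c_1)$ are $\{(1,\tau)\}$ and $\{(\tau^n,\tau^{-1})\}$. They grade the fibres over these points, giving $x_I$ degree $|I|$ and $n-|I|$ respectively.

\begin{theorem}\label{thm:main} Let $n\geq 1$.
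\begin{enumerate}
\item[(i)] The algebra $\CP_n$ is free of rank $n!$, hence flat, over $\C[s_0,s_1]$. The structure map is equivariant for $(\C^*)^2\times S_n$.
\item[(ii)] The fibre over $(0,0)$ is $P_n$, as a bigraded algebra with $S_n$-action.
\item[(iii)] The fibres over nonzero points $(c_0,0)$ and $(0,c_1)$ are isomorphic to $R_n$, as graded algebras with $S_n$-action.
\item[(iv)] If $c_0c_1\ne0$, the fibre over $(c_0,c_1)$ is the algebra of functions on a free $S_n$-orbit. In particular, as an $S_n$-module it is the regular representation $\C S_n$.
\end{enumerate}
\end{theorem}
\begin{proof}
We have $\CP_n=T_n\otimes_{\Lambda_n}\C[s_0,s_1]$, where $(z_0,\ldots,z_n)\mapsto(s_0,0,\ldots,0,s_1)$. So $\CP_n$ is free of rank $n!$ by Proposition~\ref{prop:free}. Its defining relations are bihomogeneous and $S_n$-invariant. This proves~(i), and (ii) holds by definition.

Let $c_0\ne0$. Setting $\zeta=c_0$ gives an $S_n$-equivariant map $T_n/\langle\zeta-c_0\rangle\to\C[\xi_1,\ldots,\xi_n]$. It has inverse $\xi_i\mapsto x_{\{i\}}/c_0$, because $\zeta^{|I|}x_I=\zeta\prod_{i\in I}x_{\{i\}}$. The fibre over $(c_0,c_1)$ is therefore
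\begin{equation}\label{eq:fibre}
\C[\xi_1,\ldots,\xi_n]/\langle e_1,\ldots,e_{n-1},\ e_n-c_1/c_0\rangle.
\end{equation}
For $c_1=0$ this is $R_n$, with $\deg\xi_i=1$. The involution $x_I\leftrightarrow x_{[n]\setminus I}$, $s_0\leftrightarrow s_1$ of $\CP_n$ commutes with $S_n$, and exchanges the two axes together with their gradings. This proves~(iii).

For $c_1\ne0$, the points of~\eqref{eq:fibre} are the orderings of the $n$ distinct roots of $X^n+(-1)^nc_1/c_0$. They form a free $S_n$-orbit. Evaluation maps~\eqref{eq:fibre} onto the algebra of functions on these $n!$ points. By~(i) the dimensions agree, which proves~(iv).
\end{proof}

\section{Young invariants and the bigraded character}

\subsection{The induction for a Young subgroup}
Given a composition $\alpha$ of $n$, cut $[n]$ into consecutive blocks $B_1,\ldots,B_k$ of sizes $\alpha_1,\ldots,\alpha_k$. The Young subgroup $S_\alpha\subseteq S_n$ consists of the permutations preserving every block.

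The {\em content} of a word in the letters $1,\ldots,k$ is its vector of letter multiplicities. Let $W_\alpha$ be the set of words $w=w_1\ldots w_n$ of content $\alpha$. Put $\Des(w)=\{p\colon w_p>w_{p+1}\}$, and let $\des(w)$ and $\maj(w)$ be the size and the sum of this set. Write $\beta(w,p)$ for the content of $w_1\ldots w_p$. Define elements of $T_n^{S_\alpha}$ by
\[Y_\beta=\zeta\prod_{i=1}^k e_{\beta_i}(\xi_b\colon b\in B_i),\qquad
Y_w=\prod_{p\in\Des(w)}Y_{\beta(w,p)},\]
where $e_0=1$. The bidegree of $Y_w$ is $(\des(w),\maj(w))$.

\begin{proposition}\label{prop:basis}
The elements $Y_w$, for $w\in W_\alpha$, form a $\Lambda_n$-basis of $T_n^{S_\alpha}$.
\end{proposition}
\begin{proof}
For $1\le j\le k+1$, put $L_{\alpha,j}=(L_{n,\,\alpha_1+\ldots+\alpha_{j-1}+1})^{S_\alpha}$. Let $Y_{j,w}=\zeta Y_w$ if $w$ begins with a letter smaller than $j$, and $Y_{j,w}=Y_w$ otherwise. We show by induction on $n$, with $k$ fixed, that for each $j\le k$ the $Y_{j,w}$ form a $\Lambda_n$-basis of $L_{\alpha,j}$. The proposition is the case $j=1$.

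For $n=0$, the claim is that $1$ is a $\Lambda_0$-basis of $\C[\zeta]$. For $n\ge1$ we have the chain
\[L_{\alpha,j}\supseteq\ldots\supseteq L_{\alpha,k+1}=\zeta L_{\alpha,1}\supseteq\ldots\supseteq\zeta L_{\alpha,j}.\]
By Lemma~\ref{lem:lift}, it suffices to show for each $i\leq k$ that the $Y_w$ with $w_1=i$ lie in $L_{\alpha,i}$ and give a $\C[z_1,\ldots,z_n]$-basis of $L_{\alpha,i}/L_{\alpha,i+1}$. If $\alpha_i=0$, there are no such words and the quotient is zero. Otherwise let $\rho=\rho_{\min B_i}$, and let $\epsilon_i$ be the $i$th unit vector.

In degree $r$, the space $L_{\alpha,i}$ has a basis of $S_\alpha$-orbit sums of monomials. These are indexed by the multisets of exponents in the $k$ blocks, all exponents being at most $r$, and less than $r$ in the first $i-1$ blocks. The orbit sums whose $i$th multiset does not contain $r$ span $(L_{\alpha,i+1})_r$, and $\rho$ kills them. On the others, $\rho$ deletes one copy of $r$ from the $i$th multiset. So $\rho$ induces an isomorphism
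\[L_{\alpha,i}/L_{\alpha,i+1}\cong L_{\alpha-\epsilon_i,\,i},\]
under which $z_l$ acts as $z_{l-1}$ for $l\geq1$, as before.

Now let $w=iv$, with $v\in W_{\alpha-\epsilon_i}$. If a letter $h<i$ occurs in $w$, there is a descent before its first occurrence. The corresponding factor of $Y_w$ involves no variable from $B_h$, so $Y_w$ has degree less than $\des(w)$ in each such variable. Thus $Y_w\in L_{\alpha,i}$.

Finally, $\rho(Y_\beta)=Y_{\beta-\epsilon_i}$ whenever $\beta_i\ge1$. So $\rho$ takes the factors of $Y_w$ at positions $p\ge2$ to the factors of $Y_v$. There is a factor at position $1$ exactly when $v$ begins with a letter smaller than $i$, and $\rho$ takes it to $\zeta$. Hence $\rho(Y_w)=Y_{i,v}$, and these elements form a basis by induction.
\end{proof}

\subsection{The invariant family}
Put $\CP_\alpha=\CP_n^{S_\alpha}$ and $R_\alpha=R_n^{S_\alpha}$, and let
\[A_\alpha(t,q)=\sum_{w\in W_\alpha}t^{\des(w)}q^{\maj(w)}.\]

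\begin{theorem}\label{thm:young} Let $\alpha$ be a composition of $n\geq1$.
\begin{enumerate}
\item[(i)] The map $y_\beta\mapsto Y_\beta$ is a bigraded isomorphism $T_\alpha\cong T_n^{S_\alpha}$ taking $\tf_l$ to $\te_l$. Thus $T_\alpha$ is the central fibre of $T_n[s_0,s_1]^{S_\alpha}$, and
\[\dim_{t,q}T_\alpha=\frac{A_\alpha(t,q)}{\prod_{l=0}^n(1-tq^l)}.\]
\item[(ii)] The bigraded algebra $\CP_\alpha$ is free over $\C[s_0,s_1]$ on the images of the $Y_w$. Its central fibre is $P_\alpha\cong P_n^{S_\alpha}$, and $\dim_{t,q}P_\alpha=A_\alpha(t,q)$.
\item[(iii)] The fibres of $\CP_\alpha$ over nonzero points of the axes are isomorphic to $R_\alpha$ as graded algebras.
\item[(iv)] The remaining fibres are isomorphic to $(\C S_n)^{S_\alpha}$, the algebra of $S_\alpha$-invariant functions on $S_n$.
\end{enumerate}
\end{theorem}
\begin{proof}
For a composition with the single part $m$, Proposition~\ref{prop:basis} says that $z_l\mapsto\te_l$ is an isomorphism $\Lambda_m\cong T_m^{S_m}$. Grouping the variables in~\eqref{eq:mon} into blocks gives $(T_n)_r=\bigotimes_i(T_{\alpha_i})_r$, compatibly with multiplication. Hence, by Lemma~\ref{lem:segre},
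\[T_n^{S_\alpha}=\bigoplus_r\bigotimes_i(T_{\alpha_i})_r^{S_{\alpha_i}}
\cong\bigoplus_r\bigotimes_i(\Lambda_{\alpha_i})_r\cong T_\alpha.\]
Here $Y_\beta$ corresponds to $y_\beta$, so $\te_l=\sum_{|\beta|=l}Y_\beta$ corresponds to $\tf_l$. The Hilbert series is read off from Proposition~\ref{prop:basis}. This proves~(i).

Averaging over $S_\alpha$ is a $\Lambda_n$-linear projection of $T_n$ onto $T_n^{S_\alpha}$. So for every $\Lambda_n$-algebra $E$,
\[(T_n\otimes_{\Lambda_n}E)^{S_\alpha}=T_n^{S_\alpha}\otimes_{\Lambda_n}E\cong T_\alpha\otimes_{\Lambda_n}E,\]
and this is free over $E$ on the $Y_w$. Take for $E$ first $\C[s_0,s_1]$, and then its residue field at $(c_0,c_1)$. This gives~(ii), and shows that the fibres of $\CP_\alpha$ are the invariants in the fibres of $\CP_n$. Now (iii) and~(iv) follow from Theorem~\ref{thm:main}.
\end{proof}

In particular, the $Y_w$ specialise to the bases of $P_\alpha$ and $R_\alpha$ given in~\cite[Thm.~5.2]{ORS} and~\cite[Sect.~5.2]{Sz}.

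\subsection{The character formula}
Write $\cha V$ for the Frobenius character of an $S_n$-module $V$, and $\cha_{t,q}V$ for its bigraded version. Let $\SYT(\lambda)$ be the set of standard Young tableaux of shape $\lambda$. For such a tableau $Q$, let $\Des(Q)$ be the set of $p$ with $p+1$ in a lower row than $p$, and define $\des(Q)$ and $\maj(Q)$ as for words. The Schur functions expand into monomial symmetric functions as $s_\lambda=\sum_\mu K_{\lambda\mu}m_\mu$, where $K_{\lambda\mu}$ counts semistandard tableaux of shape $\lambda$ and content $\mu$. We use two textbook facts.
\begin{enumerate}
\item We have $\cha V=\sum_{\mu\vdash n}(\dim V^{S_\mu})\,m_\mu$. This is Young's rule combined with Frobenius reciprocity~\cite[Sect.~7.18]{EC2}.
\item The Robinson--Schensted--Knuth correspondence is a bijection from words $w\in W_\mu$ to pairs $(U,Q)$ of tableaux of equal shape, with $U$ semistandard of content $\mu$ and $Q$ standard. It satisfies $\Des(w)=\Des(Q)$~\cite[Sect.~7.11 and Lemma~7.23.1]{EC2}.
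\end{enumerate}

\begin{theorem}\label{thm:char} The bigraded Frobenius character of $P_n$ is
\[\cha_{t,q}P_n=\sum_{\lambda\vdash n}\ \sum_{Q\in\SYT(\lambda)}t^{\des(Q)}q^{\maj(Q)}s_\lambda.\]
\end{theorem}
\begin{proof}
Compare coefficients of $m_\mu$. On the left the coefficient is $A_\mu(t,q)$, by the first fact and Theorem~\ref{thm:young}(ii). On the right it is $\sum_\lambda K_{\lambda\mu}\sum_{Q\in\SYT(\lambda)}t^{\des(Q)}q^{\maj(Q)}$, which equals $A_\mu(t,q)$ by the second fact.
\end{proof}

\section{Further remarks}

Nothing in this section is needed for the theorems above.

\subsection{Regular sequences and the Gorenstein property}
By Proposition~\ref{prop:free}, the sequence $\te_0,\ldots,\te_n$ is regular with Artinian quotient, so $T_n$ is Cohen--Macaulay. Stanley~\cite[Thm.~4.4]{St} proved that a standard graded Cohen--Macaulay domain is Gorenstein if and only if the numerator of its Hilbert series is palindromic. For the domain $T_n$ this numerator is $A_{(1^n)}(t,1)$. It is palindromic, because reversing a permutation replaces $\des$ by $n-1-\des$. Hence $T_n$ and $P_n$ are Gorenstein. Together with Theorem~\ref{thm:young}(ii), this recovers all of~\cite[Prop.~3.1]{Sz}, the result quoted there from~\cite{AS}.

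\subsection{The map to the diagonal coinvariant algebra}
Let $D_n$ be the quotient of the polynomial ring $\C[a_1,\ldots,a_n,b_1,\ldots,b_n]$ by the ideal generated by the diagonal $S_n$-invariants without constant term. The assignment $x_I\mapsto\prod_{i\in I}a_i\prod_{i\notin I}b_i$ respects the relations in~\eqref{eq:Tn} and sends each $\te_l$ to such an invariant. So it induces a homomorphism $\varphi_n\colon P_n\to D_n$. The following argument adapts Benson's trick from the proof of the Fleischmann--Fogarty theorem on Noether's bound~\cite{Fl,Fo}, summing over the $n$ indices instead of over the group.

\begin{proposition}\label{prop:diag}
For every $I\subseteq[n]$ we have $\varphi_n(x_I)=0$.
\end{proposition}
\begin{proof}
We have
\[\sum_{p=1}^n\ \prod_{i\in I}(a_i-a_p)\prod_{i\notin I}(b_i-b_p)=0,\]
since in each summand the factor with $i=p$ vanishes. Expand the products and sum over $p$. Choosing the first term from every factor gives $n\prod_{i\in I}a_i\prod_{i\notin I}b_i$. Every other choice gives a multiple of an invariant $\sum_pa_p^ub_p^v$ with $u+v>0$, which is zero in $D_n$.
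\end{proof}

\end{document}
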